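# Prescribing the spin and the persistent current of interacting electrons on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** I consider $N\ge4$ electrons on a strictly one-dimensional Aharonov–Bohm ring, with a smooth impurity potential and a spin-independent pair interaction $w(x-y)\ge0$. For suitable potentials the lowest $2^{N-2}$ levels are proved to follow any given rotation and time-reversal invariant Hamiltonian of $N-2$ spins, with any smooth dependence on the flux, up to a shift, a scale factor and an arbitrarily small error. For odd $N$ this holds at all fluxes. For even $N$ it holds outside arbitrarily small neighbourhoods of integer and half-integer flux. The ground-state spin can therefore run through any sequence of values up to $N/2-1$, and the persistent current can have any shape and any number of jumps. Both restrictions are necessary: spin $N/2$ never occurs in the ground state, and for even $N$ the spin is at most 1 at integer and half-integer flux.

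## 1 Introduction

A phase-coherent ring threaded by a magnetic flux carries an equilibrium current [1]. Häusler [2] studied how the electron spin affects this current when the interaction is strong and an impurity is present. He solved a pocket state model with three exchange amplitudes, analytically for $N=3$ and numerically for $N=4,5$. Levels of different total spin cross in this model, so the ground-state spin changes with the flux and the current jumps despite the impurity. This raises the question of which spins, and how many jumps, the underlying Hamiltonian allows.

On an open line the answer is known. The Lieb–Mattis theorem [3] forces the smallest total spin for every spin-independent interaction. On a ring only partial statements are available. For polarized electrons the sign of the response is fixed by the parity of $N$ [4,5]. For unpolarized electrons with even $N$, the flux that minimizes the energy is known [5,6], and the ground state there is a singlet [6]. These results do not restrict the spin at other fluxes or for odd $N$.

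Further information comes from special interactions. Strong contact repulsion leads to a flux period $h/Ne$ [7], and its interplay with a barrier has been studied recently [8]. At infinite repulsion a polarized ground state is possible, but for $N>3$ it is degenerate with states of lower spin [9]. The familiar ferromagnetic chains require hopping beyond nearest neighbours or several orbitals [10]. I know of no earlier example of a strictly one-dimensional ring with spin-independent potentials whose ground state is a single multiplet with $S\ge2$.

The present work determines the possible behaviour for every $N\ge4$, for the continuum Hamiltonian of [2] with general potentials. The lowest levels of all spins $S\le N/2-1$ can be prescribed independently as functions of the flux. The mechanism is the interference of ring exchange processes in a state where two electrons form a singlet. The potentials are constructed for this purpose, and $w$ is not the Coulomb interaction.

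Several methods are borrowed. Pocket states are taken from [2], and the sign of a cyclic exchange goes back to Thouless [11]. Prescribing a low-lying spectrum by means of a graph is an idea of Colin de Verdière [12]. The auxiliary pockets of Section 4 adapt the perturbative gadgets of Hamiltonian complexity theory [13].

## 2 Model

With unit circumference and $\hbar^2/2m=1$, the Hamiltonian is

$$
H(\phi)=\sum_{j=1}^N\Big[(-i\partial_j-2\pi\phi)^2+v(x_j)\Big]+\sum_{i<j}w(x_i-x_j),\tag{1}
$$

where $\phi$ is the number of flux quanta. A *ring* means a choice of a smooth periodic $v\ge0$ and a smooth even periodic $w\ge0$. Positivity can always be achieved by adding constants. Throughout, $N\ge4$ and $n=N-2$. The lowest level of total spin $S$ is $E_S(\phi)$, the ground-state energy is $E(\phi)=\min_SE_S(\phi)$, and the current is $I=-(e/h)\,\partial_\phi E$.

The spectrum is even and periodic in $\phi$. I work on the interval

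$$
J=[0,\tfrac12]\quad(N\text{ odd}),\qquad J=[\phi_0,\tfrac12-\phi_0]\quad(N\text{ even}),
$$

where $\phi_0>0$ is fixed but arbitrarily small. Limits of functions of $\phi$ are taken in $C^2(J)$, so they control energies, currents and susceptibilities.

It is convenient to gauge the flux into the condition $\psi(x+1)=e^{-2\pi i\phi}\psi(x)$ and to order the electrons. Put

$$
X=\{x\in\mathbb R^N:\ x_1\le\dots\le x_N\le x_1+1\},\qquad \rho x=(x_N-1,x_1,\dots,x_{N-1}).
$$

The physical configuration space is $X/\rho$. A state is a function $\Psi$ on $X$ with values in $(\mathbb C^2)^{\otimes N}$. Antisymmetry and the boundary condition require

$$
\Psi(\rho x)=zR\,\Psi(x),\qquad z=(-1)^{N-1}e^{2\pi i\phi},\tag{2}
$$

where $R$ moves the last spin to the first place. They also require that spins $j$ and $j+1$ form a singlet wherever $x_j=x_{j+1}$. The same description applies on a lattice.

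All operators below commute with spin rotations. A class of Hamiltonians is said to **reproduce** a finite matrix family $h(\phi)$ if, for every $\eta>0$, there are a member $H$ and constants $E_*$ and $\varepsilon>0$ with the following properties on $J$.

- On its lowest $\dim h$ levels, $H$ is unitarily equivalent to $E_*+\varepsilon\tilde h$, with $\|\tilde h-h\|_{C^2}<\eta$. The unitary map is $C^2$ in $\phi$ and commutes with spin rotations.
- All other levels lie above $E_*+\varepsilon/\eta$.

This relation is transitive, because an isolated group of levels is stable under perturbations that are small in $C^2$. Successive limits can therefore be taken one at a time.

## 3 Pocket states

High-lying states will be eliminated repeatedly by the following standard argument.

**Lemma 1.** *Let $H_\kappa=\begin{pmatrix}A&B\\B^\dagger&D\end{pmatrix}$, with $A$ finite dimensional, $B$ bounded and $D>0$. Suppose that, as $\kappa\to0$,*

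$$
D^{-1}\to0,\qquad D^{-1}B^\dagger\to0,\qquad A-BD^{-1}B^\dagger\to h .
$$

*Then the $H_\kappa$ reproduce $h$.*

*Proof.* Fix $c>\max\|h\|+1$. Then $Y=(D+c)^{-1}B^\dagger\to0$, and

$$
\Sigma=A+c-BY=A+c-BD^{-1}B^\dagger+c\,BD^{-1}Y\to h+c>0 .
$$

Hence $H_\kappa+c>0$. Its inverse has the blocks $\Sigma^{-1}$, $-\Sigma^{-1}Y^\dagger$, $-Y\Sigma^{-1}$ and $(D+c)^{-1}+Y\Sigma^{-1}Y^\dagger$, so it tends to $(h+c)^{-1}\oplus0$. The Riesz projector onto its $\dim h$ largest eigenvalues tends to the projector onto the first block. The canonical rotation between the two projectors gives the required unitary map. ∎

In particular, an increasing energy penalty on some configurations of a finite system reproduces the Hamiltonian with these configurations deleted.

The next lemma shows that a translation invariant $w$ can imitate any density interaction on a lattice.

**Lemma 2.** *For each $M\ge3$ there are hopping amplitudes $g_a>0$ on a ring of $M$ sites such that, for every real symmetric matrix $W$, rings reproduce*

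$$
H_W=-\sum_{a}\sum_{\sigma=\uparrow,\downarrow}g_a\big(c^\dagger_{a+1,\sigma}c_{a,\sigma}+\text{h.c.}\big)+\sum_{i<j}W(a_i,a_j).\tag{3}
$$

*Here $a_i$ is the site of electron $i$, and the flux enters through the boundary condition.*

*Proof.* Divide the circle into the cells $(a/M,(a+1)/M)$. Choose two points $y_a,y_a'$ in each cell so that all distances between these $2M$ points are different. In cell $a$ choose a smooth normalized function $\zeta_a>0$ that vanishes at the two ends and is linear near them, with slopes $l_a>0$ and $-r_a<0$. Let $\zeta_a^2$ be weakly close to $\frac12(\delta_{y_a}+\delta_{y_a'})$.

The linear map

$$
w\mapsto W(a,b)=\iint\zeta_a^2(x)\,\zeta_b^2(y)\,w(x-y)\,dx\,dy\tag{4}
$$

is onto the symmetric matrices. For the point measures this holds because $w(y_a-y_b)$ enters only $W(a,b)$ when $a\neq b$, and $w(y_a-y'_a)$ enters only $W(a,a)$. Surjectivity persists for nearby densities.

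Take as one-particle potential the bounded function $\zeta_a''/\zeta_a$ in cell $a$, plus barriers $\kappa^{-1}\delta(x-a/M)$. The matching conditions

$$
\psi(a/M)=\kappa\,[\psi'(a/M+0)-\psi'(a/M-0)]
$$

are linear in $\kappa$, so the resolvent is analytic in $(\kappa,\phi)$ near $\kappa=0$. At $\kappa=0$ the cells decouple. Their ground states are the $\zeta_a$, at energy zero and below a gap. For small $\kappa>0$ they form a band of $M$ levels.

For a band state $\psi=\sum\psi_a\zeta_a+O(\kappa)$ of energy $\mathcal E$, the matching condition and Green's identity give, up to $O(\kappa^2)$,

$$
\psi(a/M)=\kappa(l_a\psi_a+r_{a-1}\psi_{a-1}),\qquad \mathcal E\psi_a=-l_a\psi(a/M)-r_a\psi((a+1)/M).
$$

The band Hamiltonian divided by $\kappa$ thus tends to a hopping matrix with $g_a=r_al_{a+1}$ and site energies $-l_a^2-r_a^2$.

Now add the interaction $\kappa w$ and apply Lemma 1 to $H/\kappa$. The first block consists of the states with all electrons in the band, identified with the $\kappa=0$ states by a rotation $1+O(\kappa)$. Then $B=O(1)$ and $D=\kappa^{-1}D_0+O(1)$, where $D_0$ is the noninteracting Hamiltonian above the gap.

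The operator $D_0^{-1}$ is a contour integral of the noninteracting resolvent. Its $\phi$-derivatives are bounded uniformly in $\kappa$: in the gauge of (1), the derivatives of $H$ are form bounded by $H+\text{const}$, and positive barriers only improve this bound. Hence $D^{-1}=O(\kappa)$.

Since the $\zeta_a$ have disjoint supports, $A$ tends to (3) with the matrix (4), plus the site energies. Site energies can be absorbed into $W$, because $\sum_if(a_i)=\sum_{i<j}[f(a_i)+f(a_j)]/(N-1)$. Finally, at fixed $\kappa$, smoothing the one-particle potential is an arbitrarily small form perturbation. ∎

A **pocket** is a point $p\in X$ with $p_1=p_2$ and no other coincidence. A state localized there has the spin part $s\otimes\chi$. Here $s=(\uparrow\downarrow-\downarrow\uparrow)/\sqrt2$ and $\chi\in(\mathbb C^2)^{\otimes n}$ is arbitrary. Each pocket therefore carries $n$ free spins.

## 4 Exchange processes

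Consider tunnelling along a path from a pocket $p^\alpha$ to the translate $\rho^qp^\beta$ of a pocket $p^\beta$, with no two electrons meeting on the way. The integer $q$ is the winding number. By (2), the process acts on the $n$ free spins as

$$
A_q=z^q\,\langle s|R^q|s\rangle_{12}.
$$

Let $\tau$ move the last of the $n$ spins to the first place, and let $P$ project the first two of them onto the singlet. Then

$$
A_0=1,\qquad A_1=-\tfrac12z\tau,\qquad A_2=z^2P\tau^2,\qquad A_{q+N}=z^NA_q .\tag{5}
$$

For $A_1$ one uses $\langle s|_{12}\big(|\chi\rangle_1|s\rangle_{23}\big)=-\frac12|\chi\rangle_3$. For $A_2$, the shift $R^2$ moves the old singlet to the places 3 and 4, while the last two spins are projected onto the new singlet.

A **network** is a Hamiltonian

$$
h=\sum_\alpha\mu_\alpha|\alpha\rangle\langle\alpha|-\sum_et_e\Big(|\alpha_e\rangle\langle\beta_e|\otimes b_e+\text{h.c.}\Big)\tag{6}
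$$

on a finite graph, with loops and multiple edges allowed. The $\mu_\alpha$ are real and $t_e>0$. Each *label* $b_e(\phi)$ is a smooth family of rotation invariant operators on the $n$ spins.

**Proposition.** *Rings reproduce every network whose labels are of the form $A_q$.*

The proof is given in Section 5.

**Example.** One pocket with two loops already gives a large spin. Take the windings $1$ and $N+2$, with weights $t$ and $t'$. Put $\phi=\frac12$ for odd $N$ and $\phi=1/(2N+4)$ for even $N$. Then $z^{N+2}=-1$ and

$$
h=-\tfrac t2\big(e^{i\vartheta}\tau+\text{h.c.}\big)+t'\big(P\tau^2+\text{h.c.}\big),
$$

with $\vartheta=0$ and $\vartheta=\pi/(N+2)$, respectively. Since $\vartheta<\pi/n$, the first term selects the subspace $\tau=1$. There the second term equals, to first order, $(2t'/n)\sum_jP_{j,j+1}$, where $P_{j,j+1}$ is the singlet projector on neighbouring spins. This is a *ferromagnetic* Heisenberg ring. For small $t'/t$ the ground state is a single multiplet with $S=N/2-1$.

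To obtain general labels, call a set of labels *good* if rings reproduce every network built from it. Networks are finite, so by the Proposition and Zorn's lemma the $A_q$ belong to a maximal good set $\mathcal B$.

**Lemma 3.** *$\mathcal B$ contains every real linear combination of the operators $z^k\pi$, with $k\in\mathbb Z$ and $\pi$ a permutation of the $n$ spins. It also contains all smooth limits of such combinations.*

*Proof.* By maximality, $\mathcal B$ is closed under positive multiples, adjoints, sums and limits. These operations correspond to rescaling $t_e$, reversing an edge, using parallel edges, and continuity.

Next, let $b,b'\in\mathcal B$ with $b'$ unitary. Then $bb'\in\mathcal B$. To see this, replace each term $-(|\alpha\rangle\langle\beta|\,bb'+\text{h.c.})$ by

$$
\kappa^{-4}|\gamma\rangle\langle\gamma|+\kappa^{-2}|\beta\rangle\langle\beta|-\Big(\kappa^{-1}|\alpha\rangle\langle\gamma|\,b+\kappa^{-3}|\gamma\rangle\langle\beta|\,b'+\text{h.c.}\Big),
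$$

where $\gamma$ is a new vertex. Eliminate $\gamma$ by Lemma 1. One has $D^{-1}B^\dagger=O(\kappa)$ and

$$
BD^{-1}B^\dagger=\kappa^2|\alpha\rangle\langle\alpha|\,bb^\dagger+\big(|\alpha\rangle\langle\beta|\,bb'+\text{h.c.}\big)+\kappa^{-2}|\beta\rangle\langle\beta| .
$$

The last term is cancelled and the first tends to zero, which leaves the original edge.

By (5), $\mathcal B$ contains the unitaries $U=2A_1=-z\tau$ and $A_N=z^N$. Since $\tau^n=1$, it contains $A_NU^{-n}=(-1)^Nz^2$. The essential point is that it also contains $-1$.

- For odd $N$, $(-z^2)^NA_N^{-2}=-1$.
- For even $N$, all $z^{2k}$ lie in $\mathcal B$. Expand
$$\cos^{2K}(2\pi\phi)=\sum_{k}c_kz^{2k},\qquad c_k\ge0,\qquad c_0=4^{-K}\tbinom{2K}{K}\ge\frac1{2K+1}.$$
The left side is exponentially small in $C^2(J)$ as $K\to\infty$. Hence $\sum_{k\ne0}(c_k/c_0)z^{2k}\to-1$.

Now $P=A_2U^{-2}\in\mathcal B$, so the transposition $1-2P$ lies in $\mathcal B$. Conjugation with powers of $U$ gives all adjacent transpositions, and their products give all permutations. Finally $z=-U\tau^{-1}\in\mathcal B$. ∎

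## 5 Adjusting the amplitudes

This section proves the Proposition. By Lemma 2 it suffices to choose $M$ and $W$ in (3). The difficulty is that $W$ acts only on pairs, whereas the $N$ electrons must be confined to prescribed paths.

### Drawing the network

Choose a distinct pocket $p^\alpha$ for each vertex. For an edge from $\alpha$ to $\beta$ with label $A_q$, draw a polygonal path from $p^\alpha$ to $\rho^qp^\beta$ through the interior of $X$, with at least two bends. Since $X/\rho$ has dimension $N\ge4$, general position makes the resulting graph $\Gamma\subset X/\rho$ embedded. Embeddedness is stable under small displacements. We may therefore take the free coordinates of all pockets and bends to be algebraically independent over $\mathbb Q$.

Write each segment as $\gamma(\theta)=p+\theta u$, $0\le\theta\le1$, oriented so that it ends at a bend. Two facts follow.

**(a)** The components $u_k$ of one segment are algebraically independent over $\mathbb Q(p_1,\dots,p_N)$.

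**(b)** The components $u_k$ of all segments are pairwise non-proportional polynomials of degree one in the free coordinates, since each involves a different set of bend coordinates. By unique factorization, a product of ratios of them equals 1 only if the numerators are a rearrangement of the denominators.

Let $G$ be the set of all pairs $(x_k,x_l)$ modulo 1, with $x\in\Gamma$ and $k\ne l$. It is a finite union of segments on the two-dimensional torus. Their slopes $u_l/u_k$ are irrational and pairwise different.

**Lemma 4.** *The configurations all of whose pairs lie in $G$ form the set $\Gamma\cup F$, where $F$ is finite.*

*Proof.* Assign to each pair of electrons one segment of $G$ and an integer translate of it. For $y\in[0,1]^N$ there are finitely many relevant assignments. Each of them fixes all $y_j$ as affine functions of $y_1$ with nonzero slope, so its solution set is empty, a point or a segment. It suffices to show that every such segment lies in $\Gamma$.

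Along such a segment consider any three electrons, say 1, 2, 3. The slopes assigned to $(y_1,y_2)$, $(y_2,y_3)$ and $(y_3,y_1)$ have product 1. By (b), their numerators are a cyclic rearrangement of their denominators. All three slopes therefore come from one segment $\gamma$ of $\Gamma$ and involve three different indices $k,l,m$. Modulo 1 there are two possibilities:

$$
\begin{array}{llll}
\text{(I)}&(y_1,y_2)=(\gamma_k,\gamma_l)(\theta_1),&(y_2,y_3)=(\gamma_l,\gamma_m)(\theta_2),&(y_3,y_1)=(\gamma_m,\gamma_k)(\theta_3),\\[2pt]
\text{(II)}&(y_1,y_2)=(\gamma_k,\gamma_l)(\theta_1),&(y_2,y_3)=(\gamma_m,\gamma_k)(\theta_2),&(y_3,y_1)=(\gamma_l,\gamma_m)(\theta_3).
\end{array}
$$

In case (II), equate the two expressions for each of $y_2,y_3,y_1$, multiply by $u_k,u_m,u_l$ respectively, and add. The $\theta$'s cancel and leave

$$
u_k(p_l-p_m+i_1)+u_m(p_k-p_l+i_2)+u_l(p_m-p_k+i_3)=0
$$

with integers $i_1,i_2,i_3$. By (a), $p_k,p_l,p_m$ then coincide modulo 1. This happens nowhere on $\Gamma$, so (II) is impossible.

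In case (I), the numbers $(\theta_1-\theta_2)u_l$, $(\theta_2-\theta_3)u_m$ and $(\theta_3-\theta_1)u_k$ are integers. The three differences add up to zero, and $1/u_k,1/u_l,1/u_m$ are linearly independent over $\mathbb Q$ by (a). Hence $\theta_1=\theta_2=\theta_3$.

Thus any two overlapping pairs come from the same point of $\Gamma$ and give their common electron the same index. It follows that $y$ is a permutation of that point. ∎

### Confinement and cuts

Place site $a$ at $a/M$. Call a pair of sites *allowed* if it lies within $3/M$ of $G$ in the maximum norm. Delete all configurations that contain a pair which is not allowed, using a large penalty in $W$. By Lemma 4 and compactness, for any $d>0$ and all large $M$, every remaining configuration lies within $d$ of $\Gamma$ or of $F$. Take $d$ so small that the neighbourhoods of $\Gamma$ and of $F\setminus\Gamma$ are well separated.

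On each edge $e$ choose a point $x^e$, interior to a segment, such that $(x_1^e,x_2^e)$ arises from no other point of $\Gamma$ and no other index pair. Only finitely many points fail this condition, because the slopes in $G$ are irrational and different. The *cut pairs* of $e$ are

$$
\{\lfloor Mx_1^e\rfloor,\ b\}\qquad\text{with}\quad |b/M-x_2^e|\le d' .
$$

Choose $d'$ small, then $d\ll d'$, and then $M\gg1/d$.

Near $\Gamma$, the configurations containing a cut pair of $e$ are now exactly the allowed configurations on the cross-section $a_1=\lfloor Mx_1^e\rfloor$ of the tube around $x^e$. Each of them contains one cut pair. Single hops cannot jump over this cross-section.

The **star** of $\alpha$ is the set of configurations reachable from the pocket configuration $\lfloor Mp^\alpha\rfloor$ by allowed hops that avoid all cuts. Removing the points $x^e$ splits $\Gamma$ into trees, one for each pocket, and each star stays near its own tree. This has two consequences.

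- A star lifts to $X$ without winding. On this lift neither the flux nor the shift $R$ appears.
- In a star, only electrons 1 and 2 can share a site.

Each edge is also followed by an allowed lattice path. To obtain it, round the coordinates down along the edge and perform simultaneous steps one at a time, preserving the order of the electrons. At the cut, let electron 1 make its two steps in immediate succession. The path stays within $2/M$ of $\Gamma$. In particular, some cut configuration of $e$ is adjacent to the stars at both ends of $e$.

### The ground states of the stars

Let $T$ be the hopping operator and $a_\alpha=\lfloor Mp_1^\alpha\rfloor$. Set $W(a,b)=-\Delta$ whenever $a$ and $b$ both belong to the $N-1$ sites of one pocket configuration, including the case $a=b$. Add a term $\nu_\alpha$ to $W(a_\alpha,a_\alpha)$, with $|\nu_\alpha|\le\|T\|$.

Different pockets occupy disjoint sites, and among the sites of pocket $\alpha$ only $a_\alpha$ may be doubly occupied. Hence only the pocket configurations gain the full energy $E_*=-\binom N2\Delta$. Every other configuration gains at least $\Delta$ less.

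Let $H_1$ be the resulting Hamiltonian on the allowed configurations without cut pairs. For $\Delta\gg N\|T\|$ it has exactly $2^n$ levels per pocket near $E_*$, and all its other levels are much higher.

On a lifted star, a hop between a singly and a doubly occupied configuration has the amplitude $-\sqrt2\,g_a$ times the singlet projector of spins 1 and 2. Every other hop has the spin-independent amplitude $-g_a$. In the singlet sector of spins 1 and 2, the star Hamiltonian is therefore a connected scalar matrix with nonpositive off-diagonal entries. By the Perron–Frobenius theorem its lowest states are

$$
f_\alpha\;s\otimes\chi_\alpha,\qquad f_\alpha>0,\qquad \chi_\alpha\ \text{arbitrary}.\tag{7}
$$

Their energy depends continuously on $\nu_\alpha$ and lies within $\|T\|$ of $E_*+\nu_\alpha$. Choose $\nu_\alpha$ so that it equals $E_*$. The states (7) then span the ground space of $H_1$, which is separated by a gap from the rest of its spectrum.

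### Coupling the stars

Give the cut pairs of $e$ the energy $1/(\kappa\lambda_e)$, with $\lambda_e>0$. Add $\kappa\nu'_\alpha$ to $W(a_\alpha,a_\alpha)$. Apply Lemma 1 to $(H-E_*)/\kappa$, with the states (7) as the first block.

The operator $D$ is of order $\kappa^{-1}$ on the excited states of $H_1$ and of order $\kappa^{-2}$ on the cut configurations. Its off-diagonal part is of order $\kappa^{-1}$. The corresponding blocks of $D^{-1}$ are $O(\kappa)$, $O(\kappa^2)$ and $O(\kappa^2)$. On the cut of $e$ the leading term is $\kappa^2\lambda_e$. The operator $B$ is $O(1)$ towards the excited states and equals $T/\kappa$ towards the cuts.

Thus $D^{-1}B^\dagger=O(\kappa)$, and the limit in Lemma 1 has the quadratic form

$$
\sum_\alpha\nu'_\alpha\omega_\alpha\|\chi_\alpha\|^2-\sum_e\lambda_e\sum_{c\,\in\,\text{cut of }e}\big\|\xi_c\;s\otimes\chi_{\alpha_e}+\xi'_c\,(zR)^{q_e}\,s\otimes\chi_{\beta_e}\big\|^2 .\tag{8}
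$$

Here $\omega_\alpha>0$ is the probability that $a_\alpha$ is doubly occupied in $f_\alpha$. The numbers $\xi_c,\xi'_c\ge0$ are hopping amplitudes multiplied by the values of $f_{\alpha_e}$ and $f_{\beta_e}$ at the neighbours of $c$. The factor $(zR)^{q_e}$ comes from (2), because the far side of the cut belongs to the star at $\rho^{q_e}p^{\beta_e}$.

The lattice path constructed above shows that $\sum_c\xi_c\xi_c'>0$. The cross terms in (8) are the edge terms of (6), with

$$
b_e=A_{q_e},\qquad t_e=\lambda_e\sum_c\xi_c\xi'_c .
$$

The remaining terms are multiples of $\|\chi_\alpha\|^2$. So the $\lambda_e$ can be chosen to give any $t_e>0$, and the $\nu'_\alpha$ can then be chosen to give any $\mu_\alpha$. All the terms introduced are contributions to $W$. This proves the Proposition. ∎

## 6 Results

**Theorem 1.** *Let $N\ge4$. Let $h(\phi)$ be a smooth 1-periodic family of Hermitian operators on $N-2$ spins $\frac12$ that commutes with spin rotations and satisfies $h(-\phi)=\overline{h(\phi)}$ in the standard basis. Then rings reproduce $h$ on $J$.*

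For even $N$, periodicity and the reality condition do not restrict $h$ on $J$.

*Proof.* The Fourier series $h=\sum_kh_kz^k$ converges in $C^2$. Its coefficients are real matrices that commute with spin rotations. By Schur–Weyl duality they are linear combinations of permutations, and taking real parts makes these combinations real. By Lemma 3, $-h/2\in\mathcal B$. The network with one vertex and one loop of weight 1 labelled $-h/2$ is $h$. ∎

The second theorem shows that neither the number of spins nor the interval $J$ can be enlarged. Part (ii) is the argument of Lieb and Mattis [3]; its singlet statement was given for Hubbard rings in [6]. Part (i) uses the two-magnon states of zero momentum that cause the degeneracy at infinite repulsion [9].

**Theorem 2.** *Let $N\ge4$ and let $v$ and $w$ be bounded.*

*(i) At every flux, $E_{N/2}(\phi)>E(\phi)$.*

*(ii) If $N$ is even and $2\phi$ is an integer, every ground state has $S\le1$. At $\phi=(N+2)/4$ modulo 1 the ground state is a unique singlet.*

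*Proof.* (i) Suppose that $f(x)\,|{\uparrow\cdots\uparrow}\rangle$ is a ground state. Then $f(\rho x)=zf(x)$, and $f$ vanishes on the boundary of $X$. The vector

$$
\chi=\sum_{j=1}^NR^j\,|{\downarrow\downarrow\uparrow\cdots\uparrow}\rangle
$$

is invariant under $R$. Hence $f\chi$, defined on $X$, satisfies (2) and extends to an antisymmetric state with the same energy expectation. It is therefore also a ground state, and each of its spin components solves the scalar Schrödinger equation.

For $N\ge4$ the component $\downarrow\uparrow\downarrow\uparrow\cdots\uparrow$ vanishes on all of $X$. It does not vanish identically in the region obtained by exchanging $x_2$ and $x_3$. This contradicts unique continuation, by which a solution with bounded potential that vanishes on an open set vanishes everywhere [14].

(ii) In the sector $S^z=m$, order the $N/2+m$ up electrons and the $N/2-m$ down electrons separately. The domain is connected and has Dirichlet walls. The two cyclic boundary factors are both $(-1)^{N/2+m-1}e^{2\pi i\phi}$. They equal 1 for one of the values $m=0,1$, and this value is $m=0$ at $\phi=(N+2)/4$.

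The lowest state of that sector is unique and positive [14]. It therefore overlaps the corresponding closed-shell state of free electrons, which has spin $m$, and so it has spin $m$ itself. Every multiplet with $S>m$ has a member in this sector and must lie strictly higher. ∎

To apply Theorem 1, choose a smooth even periodic function $F_S(\phi)$ for each allowed spin $S\le N/2-1$. Let $\Pi_S$ be a real projector onto one spin-$S$ multiplet of the $n$ spins, and take

$$
h=\sum_SF_S\Pi_S+c\Big(1-\sum_S\Pi_S\Big)
$$

with a large constant $c$. For every $\eta>0$ one obtains a ring with

$$
\big\|(E_S-E_*)/\varepsilon-F_S\big\|_{C^2(J)}<\eta\qquad\text{for all }S\le N/2-1 .\tag{9}
$$

Each of these levels is a single multiplet, and $E_{N/2}$ lies above all of them. This has the following consequences.

**Spin.** Given finitely many fluxes in $J$ and any allowed spins $S_j\le N/2-1$, there is one ring whose ground state at the $j$-th flux has spin $S_j$. By Theorem 2(i) no larger spin is possible. For even $N$, a ring with $S=N/2-1$ throughout $J$ still has a singlet at $\phi=(N+2)/4$. The flux then drives the spin across its entire possible range. The polarized ground state found for $N=3$ in [2] has no counterpart at larger $N$.

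**Discontinuities.** Let $\min_SF_S$ be attained by a single $S$, except at $k$ interior points of $J$ where two of the functions cross with different slopes. For small $\eta$ these crossings persist, by (9). The current then has exactly $k$ jumps in $J$. Their positions and relative heights are prescribed up to $O(\eta)$. The number $k$ is unbounded already for $N=4$.

**Shape of the current.** If one $F_S$ lies below all others, the current equals $-(e/h)\,\varepsilon\,[F_S'(\phi)+O(\eta)]$. Any smooth current–flux relation on $J$ that is compatible with time reversal can thus be approximated up to a scale factor.

**Odd electron numbers.** Here $J$ covers all fluxes. The lowest levels with $S\le N/2-1$ can appear in any order even at $\phi=0$. In particular, the Lieb–Mattis ordering fails for periodic boundary conditions at every odd $N\ge5$, with a ground-state spin as large as $N/2-1$. The response at zero flux can have either sign, and the energy minimum can be placed arbitrarily close to any flux. No analogue of the bounds of [5,6] on the optimal flux exists for odd $N$.

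All these properties survive sufficiently small changes of $v$ and $w$, because they follow from strict inequalities.

## 7 Summary and Conclusion

The flux-dependent spin and the discontinuous current found in [2] for up to five electrons are special cases of a general property of the Hamiltonian (1). For every $N\ge4$ its lowest levels can follow any rotation and time-reversal invariant model of $N-2$ spins, with any smooth flux dependence. The largest possible ground-state spin is exactly $N/2-1$. For even $N$, only the neighbourhoods of integer and half-integer flux have to be excluded.

The proof gives existence, not practical parameters. The potential $v$ has many barriers, $w$ is in general not monotonic, and the scale $\varepsilon$ results from several successive limits and has not been estimated. Nothing is claimed about magnetism in the thermodynamic limit.

It remains open how large the spin can become when $w$ is the Coulomb repulsion and only $v$ is varied. Theorem 1 shows that any bound below $N/2-1$ valid at all fluxes must use the shape of the interaction, and cannot follow from one-dimensionality and $w\ge0$ alone.
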